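\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\extd}{{\rm d}}
\newcommand{\id}{{\rm id}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\eps}{\epsilon}
\newcommand{\tens}{\otimes}
\newcommand{\vol}{\Upsilon}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\qedsymbol}{$\diamond$}

\begin{document}

\title[Arbitrary metrics on the standard $q$-sphere]{\rm\large
LEVI-CIVITA CONNECTIONS FOR ARBITRARY METRICS ON THE STANDARD $q$-SPHERE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the fundamental theorem of Riemannian geometry on the standard $q$-sphere, with no invariance or centrality assumption on the metric. Every positive metric of class $C^1$ has exactly one connection that is torsion free, cotorsion free and commutes with its Hodge operator. This connection is given by an explicit series, is fully metric compatible when the metric is real, and is Majid's $q$-monopole connection when the metric is round. The Hodge operator involves a lift of the volume form, and exactly one lift in the natural one-parameter family makes the theorem true. For each $k$ we determine the conformal classes in which all smooth real metrics have a connection of class $C^k$. We also obtain a Gauss-Bonnet formula in the form of a Fredholm determinant.
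\end{abstract}

\maketitle

\section{Introduction}

Majid showed in \cite[Theorem~5.1]{Ma:sph} that the $q$-monopole of \cite{BrzMa} induces a connection on the cotangent bundle of $\C_q[S^2]$ which is torsion free, and cotorsion free for the round metric. These two conditions define a generalised Levi-Civita connection in the frame bundle theory of \cite{Ma:rie}. That theory allows any nondegenerate 2-tensor as metric, so one would like the theorem to hold, as it does classically, for all metrics and with uniqueness. This is what we prove here.

Majid's result has been extended several times. His connection is a bimodule connection and is fully metric compatible in that sense \cite{BegMa:book}, and Mesland and Rennie \cite{MR} recovered it, with a uniqueness theorem, from the spectral triple. Matassa \cite{Mat:proj} treated the Fubini-Study metrics of quantum projective spaces. Bhowmick, Ghosh, Krutov and \'O Buachalla \cite{BGKO} proved existence and uniqueness for real covariant metrics on all irreducible quantum flag manifolds, where the Einstein condition was then studied in \cite{Mat:ein}. All these metrics are central, and on the $q$-sphere a central metric is specified by just two constants. For noncentral metrics the closest works are those of Beggs and Majid \cite{BegMa:chern}, who construct the Chern connection of a Hermitian metric on a holomorphic module, and of Arnlind, Ilwale and Landi \cite{AIL}. The latter find metric connections on projective modules over the $q$-sphere and, on the quantum 3-sphere, families of torsion free metric connections when the metric obeys a differential constraint.

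We allow any 2-tensor with strictly positive real part. Some third condition is then needed, because even classically one can add a symmetric 3-tensor to a connection without changing its torsion or cotorsion. In \cite{Ma:sph} this freedom is absent since the connection comes from an $SO(2)$ frame bundle and hence commutes with the Hodge operator. We keep that property. After setting up differentiable sections in Section~2, we attach a Hodge operator and a framing to every metric in Section~3. Our main result, Theorem~\ref{LC}, says that the torsion, the cotorsion and the commutator with the Hodge operator can be prescribed arbitrarily and determine the connection. When all three vanish we obtain the Levi-Civita connection. The method is that of Cartan's structure equations, in which division by $1-|m|^2$, for $m$ the Beltrami coefficient, becomes inversion of $x\mapsto x-m^*xm$. For $m=0$ the two halves of our connection are Chern connections in the sense of \cite{BegMa:chern}.

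One might hope for more in two respects, and we settle both. First, the Hodge operator depends on a lift of the volume form to a multiple of $t\,e^+\tens e^--e^-\tens e^+$. We use $t=1$. Theorem~\ref{lift} shows that for every other $t>0$ some smooth, real, $q$-symmetric metric has no Levi-Civita connection. The round metric cannot detect this, as its Hodge operator does not depend on $t$. Second, our connection is continuous, and one would expect it to be smooth when the metric is. This is false. By Theorem~\ref{reg}, all smooth real metrics with Beltrami coefficient $m$ have a connection of class $C^k$ if and only if
\[ r(m)\,|\eps(m)|<q^{4k},\]
where $r$ is the spectral radius and $\eps$ is evaluation at the classical point of the $q$-sphere.

The appendix gives a Gauss-Bonnet formula valid for all real metrics. Our arguments are two-dimensional, and we do not treat noncentral metrics on the higher flag manifolds.

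\subsection*{Preliminaries}

We use the conventions of \cite{Ma:sph} with $0<q<1$. The case $q>1$ reduces to this by $a\leftrightarrow d$, $b\leftrightarrow c$. Thus $P=\C_q[SL_2]$ has relations
\[ ba=qab,\quad ca=qac,\quad db=qbd,\quad dc=qcd,\quad bc=cb,\]
\[ ad=1+q^{-1}bc,\quad da=1+qbc,\]
and we give it the usual involution $a^*=d$, $b^*=-q^{-1}c$. It is graded by $|a|=|c|=1$, $|b|=|d|=-1$, with $P_0=\C_q[S^2]$. The grading is strong: for every $n$ there is a finite sum
\begin{equation}\label{strong} 1=\sum_l y_lx_l,\qquad x_l\in P_n,\quad y_l\in P_{-n}.\end{equation}

In place of the horizontal forms $e^\pm$ of the 3-d calculus we use $\eta^+=e^+$ and $\eta^-=-q^{-1}e^-$, which have degrees $\pm2$. We identify signs $s=\pm$ with $\pm1$ and put $\vol_s=\eta^s\wedge\eta^{-s}$. Then
\begin{equation}\label{eta} \eta^sf=q^{|f|}f\eta^s,\quad \eta^{s*}=\eta^{-s},\quad \eta^s\wedge\eta^s=0,\quad \vol_{-s}=-q^{2s}\vol_s,\end{equation}
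and $(\omega\wedge\omega')^*=-\omega'^*\wedge\omega^*$ for 1-forms. The horizontal part $Df=(D_+f)\eta^++(D_-f)\eta^-$ of $\extd f$ is the derivation with
\begin{equation}\label{Dgen} Da=qb\eta^+,\quad Dc=qd\eta^+,\quad Db=-qa\eta^-,\quad Dd=-qc\eta^-.\end{equation}
We set $D(f\eta^s)=Df\wedge\eta^s$. By (\ref{eta}), $D$ obeys the graded Leibniz rule and commutes with $*$.

The forms on the $q$-sphere are the horizontal forms of total degree zero, so $\Omega^1=P_{-2}\eta^+\oplus P_2\eta^-$, and on them $\extd=D$. We take tensor products of horizontal forms over $P$. By (\ref{strong}), the degree zero part of such a product is the corresponding tensor product over $P_0$. The metric of \cite{Ma:sph} is $q^2e^+\tens e^-+e^-\tens e^+=-qg_0$ and the connection there is $\nabla_0$, where
\[ g_0=\eta^{+*}\tens\eta^++q^2\eta^{-*}\tens\eta^-,\qquad \nabla_0(f\eta^s)=Df\tens\eta^s.\]

\section{Differentiable sections of the $q$-monopole bundles}

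A positive polynomial need not have a polynomial inverse, so we must complete $P$. Let $|j\>$, $j\ge0$, be the standard basis of $\ell^2$, with inner product antilinear on the left. We use the representation
\[ a|j\>=\kappa_j|j+1\>,\quad b|j\>=q^j|j\>,\quad c=-qb,\quad d=a^*,\qquad \kappa_j=\sqrt{1-q^{2j+2}},\]
which is injective on each $P_n$. Let $U|j\>=|j+1\>$, with $U^n$ meaning $U^{*|n|}$ for $n<0$, and let $\CK$ be the compact operators. The closure of $P_0$ is the $C^*$-algebra $\C1+\CK$ of the $q$-sphere \cite{Pod}. Hence that of $P_n$ is
\[ \CP_n^0=\C U^n+\CK.\]
The coefficient $\eps(f)$ of $U^n$ extends the counit and is the value of $f$ at the classical point. Elements always carry their degree with them.

Following the commutator representations of Schm\"udgen \cite{Sch}, we put
\[ \rho={q\over 1-q^2},\qquad W_+=\rho\, db^{-1},\qquad W_-=-q\rho\, ab^{-1}=-q^2W_+^*.\]
The only nonzero entries of these matrices are
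\begin{equation}\label{W} (W_+)_{j,j+1}=\rho q^{-j-1}\kappa_j,\qquad (W_-)_{j+1,j}=-\rho q^{1-j}\kappa_j.\end{equation}
Thus for any infinite matrix $f$ of degree $n$ we can define matrices of degree $n\mp2$ by
\begin{equation}\label{inner} D_\pm f=q^nW_\pm f-fW_\pm.\end{equation}
Direct substitution shows that this agrees with (\ref{Dgen}). For a word $w$ in the signs let $D_w$ be the corresponding product. We let $\CP^k_n$ be the space of $f$ for which $D_wf$ lies in the space $\CP^0$ of its degree whenever $0\le|w|\le k$, with norm $\|f\|_k=\max_{|w|\le k}\|D_wf\|$. Such $f$ are of class $C^k$, and smooth means of class $C^k$ for all $k$. Finite matrices, i.e.\ those with finitely many nonzero entries, are smooth in every degree. Let $\CB^k$ consist of the matrices $(T_{ij})_{i,j=\pm}$ with $T_{ij}\in\CP^k_{2i-2j}$. Then $\CB^0$ is a $C^*$-algebra on $\ell^2\oplus\ell^2$.

\begin{lemma}\label{calc} The $\CP_n^k$ are Banach spaces, and their sum is a graded $*$-algebra containing $P$. For $k\ge1$,
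\[ D_\pm(ff')=q^{|f'|}(D_\pm f)f'+fD_\pm f',\qquad D(f^*)=(Df)^*.\]
The algebras $\CB^k\subseteq\CB^0$ and $\CP^k_0\subseteq\CP^0_0$ are closed under holomorphic functional calculus.
\end{lemma}
\begin{proof} Each entry of $D_\pm f$ is a finite combination of entries of $f$, which gives completeness. For $f,f'$ of class $C^1$ the rows of $fW_\pm=q^{|f|}W_\pm f-D_\pm f$ are square summable. Hence $(fW_\pm)f'$ and $f(W_\pm f')$ are given by the same absolutely convergent sums, and the Leibniz rule follows from (\ref{inner}). The rule for $*$ follows from $W_-^*=-q^2W_+$. Induction on $k$ gives the first assertion.

The rest is the usual argument for differential norms \cite{BC}. On $\CB^k$ the twist in the Leibniz rule is conjugation by the fixed matrix $\diag(q^2,q^{-2})$, so $\|T^N\|_k\le C_TN^k\|T\|^{N-k}$ for $N\ge k$. Thus $1-T$ is invertible in $\CB^k$ if $\|T\|<1$. Since $\CB^k$ is dense in $\CB^0$, it is closed under inversion and hence under Cauchy integrals. The same applies to $\CP_0^k$.
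\end{proof}

In particular $U=a(da)^{-1/2}$ is smooth of degree 1. From now on forms and tensors have coefficients in these spaces, and we omit the superscript when the class is clear. All the rules in the Preliminaries remain valid, with $D$ lowering the class by one. By (\ref{strong}), a left $\CP_0$-module map $\lambda$ from $\CP_n$ to tensors of degree zero is right multiplication by a unique tensor of degree $-n$, namely $\sum_l y_l\lambda(x_l)$. For example, the left module endomorphisms of $\Omega^1$ are the maps $\sum f_i\eta^i\mapsto\sum f_iT_{ij}\eta^j$ with $T\in\CB$.

\section{Metrics, Hodge operator and framing}

By a {\em metric} of class $C^k$ we mean a tensor
\[ g=\sum_{i,j=\pm}\eta^{i*}\tens G_{ij}\eta^j,\qquad G\in\CB^k,\quad G+G^*>0,\]
where $>0$ means positive and invertible. Then $G$ is invertible, so $g$ is nondegenerate. Let $(\omega\tens\omega')^\dagger=\omega'^*\tens\omega^*$. We call $g$ {\em real} if $g^\dagger=g$, i.e.\ $G=G^*$, and {\em $q$-symmetric} if $\wedge(g)=0$. We assume neither unless stated. Since $P_0$ acts irreducibly on $\ell^2$ and $\CP_{\pm4}$ contain no nonzero scalars, $g$ is central only if $G$ is constant and diagonal.

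In \cite[Proposition~4.3]{Ma:sph} the Hodge operator converts the metric into a lift of the volume form $\vol=e^+\wedge e^-$. Consider the invariant lifts
\[ i_t(\vol)={t\,e^+\tens e^--e^-\tens e^+\over t+q^2}={q\over t+q^2}\left(\eta^{+*}\tens\eta^+-t\,\eta^{-*}\tens\eta^-\right),\qquad t>0.\]
Up to normalisation, those in Propositions~4.3 and~5.2 of \cite{Ma:sph} have $t=q^2$ and $t=q^6$. We define left module endomorphisms $S$ and $\star$ of $\Omega^1$ by
\[ (\id\tens S)g=i_t(\vol),\qquad \star=\sgn S,\]
where $\sgn z$ is the sign of the real part of $z$. We call $\star$ the {\em Hodge operator} of $g$. For a classical Riemannian metric and $t=1$, $S^2$ is a positive function and $\star=S/\sqrt{S^2}$ is the usual Hodge operator, normalised to have square one.

The next result describes $\star$ by Beltrami coefficients. For a related operator description of classical conformal structures, see \cite[IV.4]{Con}.

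\begin{propos}\label{frame} Let $g$ be a metric of class $C^k$. Then $S$ has no spectrum on the imaginary axis, and there are unique $m_s\in\CP^k_{4s}$ with $\|m_s\|<1$ and invertible $h_s\in\CP^k_0$ such that the forms
\[ \phi^s=\eta^s+\mu_s\eta^{-s},\quad \psi^s=\eta^{-s}+\eta^s\nu_s,\qquad \mu_s=t^{s/2}m_s,\quad \nu_s=t^{s/2}m_{-s}\]
satisfy
\[ \Omega^1=\CP_{-2}\phi^+\oplus\CP_2\phi^-,\qquad \star(f\phi^s)=sf\phi^s,\qquad g=\sum_s\psi^sh_s\tens\phi^s.\]
Real metrics correspond bijectively to data with $m_-=m_+^*$ and $h_\pm>0$, and for these $\psi^s=\phi^{s*}$.
\end{propos}
\begin{proof} Let $J=\diag(1,-1)$ and first take $t=1$. The matrix of $S$ is a positive multiple of $G^{-1}J$. For real $\tau$ the operator $G+\imath\tau J$ has the same real part as $G$, so it is invertible and its inverse has real part $>0$. Hence $JG$ has no imaginary spectrum, and $\sgn S=\sgn(JG)$. The standard integral for the sign function gives
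\[ Y:=(\sgn S)J={1\over\pi}\int_0^\infty\left((G+\imath\tau J)^{-1}+(G-\imath\tau J)^{-1}\right)\extd\tau,\]
so $Y+Y^*>0$. Therefore $C=(1-Y)(1+Y)^{-1}$ has norm less than 1, and $C\in\CB^k$ by Lemma~\ref{calc}. From $(YJ)^2=1$ we have $JYJ=Y^{-1}$ and so $JCJ=-C$. Thus
\[ \Phi:=1+C=\begin{pmatrix}1&m_+\\ m_-&1\end{pmatrix},\qquad \|m_\pm\|<1.\]
Since $Y=\Phi^{-1}(1-C)=(1-C)\Phi^{-1}$ and $1-C=J\Phi J$, we find
\[ \sgn S=YJ=\Phi^{-1}J\Phi,\qquad JY=\Phi J\Phi^{-1}.\]
Now $YJ$ commutes with $JG$, that is, $JYG=GYJ$. This says that $H=\Phi^{-1}G\Phi^{-1}$ commutes with $J$, so $H=\diag(h_+,h_-)$. The rows and columns of $\Phi$ give $\phi^s$ and $\psi^s$. They are determined by the eigenspaces of $\star$, and then $h_s$ is determined by $g$.

If $G=G^*$ then $Y=Y^*$ by the integral, so $\Phi=\Phi^*$ and $H>0$. Conversely, given such $\Phi,H$, put $G=\Phi H\Phi>0$. Then $\Phi G^{-1}J\Phi^{-1}=H^{-1}(1-C^2)^{-1}J$ is block diagonal, and its blocks are plus and minus a product of two operators $>0$. Its sign is therefore $J$, and we recover the given data.

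For general $t$ the matrix of $S$ is a positive multiple of $G^{-1}\Lambda J\Lambda$, where $\Lambda=\diag(1,t^{1/2})$. Apply the above to $\Lambda^{-1}G\Lambda^{-1}$, and use the rows of $\Lambda^{-1}\Phi\Lambda$, the columns of $\Lambda\Phi\Lambda^{-1}$ and the entries of $\Lambda H\Lambda$.
\end{proof}

In the language of \cite{Ma:rie}, $\phi^\pm$ is a soldering form on the $q$-monopole bundle and $\psi^\pm h_\pm$ is a coframing. For a real metric we call $m=m_+$ the {\em Beltrami coefficient}. It carries the same information as $\star$, so it labels the conformal class. Since $\psi^sh_s\wedge\phi^s=(\nu_sh_s\mu_s-q^{2s}h_s)\vol_s$, a metric is $q$-symmetric if and only if, for either choice of $s$,
\begin{equation}\label{sym} q^{2s}h_s-\nu_sh_s\mu_s=h_{-s}-q^{2s}\nu_{-s}h_{-s}\mu_{-s}.\end{equation}

\section{The Levi-Civita connection of a general metric}

A connection is a linear map $\nabla$ from 1-forms of class $C^1$ to continuous 2-tensors with $\nabla(f\omega)=\extd f\tens\omega+f\nabla\omega$. For a metric of class $C^1$ we put
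\[ {\rm Tor}=\wedge\nabla-\extd,\qquad {\rm CoTor}=(\extd\tens\id-\id\wedge\nabla)g,\qquad [\nabla,\star]=\nabla\star-(\id\tens\star)\nabla.\]
The first two are as in \cite{Ma:rie,Ma:sph}. The third is a left module map which is odd, meaning that it anticommutes with $\star$. We call $\nabla$ a {\em Levi-Civita connection} if all three vanish.

For real $g$ one can ask for more than zero cotorsion. The formula $\nabla^\dagger\omega=(\nabla\omega^*)^\dagger$ defines a right connection, and we call $\nabla$ {\em metric compatible} if
\[ (\nabla^\dagger\tens\id+\id\tens\nabla)g=0.\]
This is the usual Hermitian compatibility, and it does not require $g$ to be central.

\begin{theorem}\label{LC} Let $t=1$ and let $g$ be any metric of class $C^1$.

(i) There is exactly one connection for which ${\rm Tor}$, ${\rm CoTor}$ and $[\nabla,\star]$ equal, respectively, a given continuous left module map $\Omega^1\to\Omega^2$, element of $\Omega^2\tens\Omega^1$ and odd left module map $\Omega^1\to\Omega^1\tens\Omega^1$.

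(ii) In particular, $g$ has a unique Levi-Civita connection. It is
\[ \nabla(f\phi^s)=(Df+f\alpha_s)\tens\phi^s,\qquad h_s\alpha_s=x_s\eta^s+(q^{2s}x_s\mu_s-q^{-2s}h_sD_s\mu_s)\eta^{-s},\]
where
\[ x_s=\sum_{l\ge0}\nu_s^l\,K_s(h_s)\,\mu_s^l,\qquad K_s(h)=-D_sh+q^{-2s}D_{-s}(\nu_sh)-q^{-4s}\nu_shD_s\mu_s.\]
For the round metric, and for every central metric, $\nabla=\nabla_0$.

(iii) If $g$ is real then $\nabla$ is metric compatible. It is the only torsion free metric compatible connection that commutes with $\star$.
\end{theorem}
\begin{proof} We keep $t$ arbitrary until it matters. Connections correspond bijectively to continuous horizontal 1-forms $\alpha_{ij}$ of degree $2i-2j$, by
\[ \nabla(f\phi^i)=Df\tens\phi^i+f\sum_j\alpha_{ij}\tens\phi^j.\]
In these terms,
\begin{align*}
[\nabla,\star](f\phi^s)&=2sf\alpha_{s,-s}\tens\phi^{-s},\\
{\rm Tor}(f\phi^s)&=f\Big(\sum_j\alpha_{sj}\wedge\phi^j-D\phi^s\Big),\\
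{\rm CoTor}&=\sum_s\Big(D(\psi^sh_s)-\sum_i\psi^ih_i\wedge\alpha_{is}\Big)\tens\phi^s.
\end{align*}
For the last line we use (\ref{strong}) to write $\psi^sh_s\tens\phi^s=\sum_l\psi^sh_sy_l\tens x_l\phi^s$ with both factors of degree zero. The extra terms cancel because $\sum_lD(y_lx_l)=0$.

Prescribing $[\nabla,\star]$ thus fixes the off-diagonal $\alpha_{ij}$. Prescribing the torsion and cotorsion then amounts to prescribing $\gamma\wedge\phi^s$ and $\psi^s\wedge\gamma$ for each $s$, where $\gamma=h_s\alpha_{ss}$. We drop the label $s$ on $\phi,\psi,h,\mu,\nu$ and write $\gamma=x\eta^s+y\eta^{-s}$, with $|x|=-2s$ and $|y|=2s$. By (\ref{eta}),
\[ \gamma\wedge\phi=(q^{4s}x\mu-q^{2s}y)\vol_s,\qquad \psi\wedge\gamma=(q^{-2s}\nu y-x)\vol_s.\]
These equal $u\vol_s$ and $v\vol_s$ respectively if and only if
\begin{equation}\label{stein} y=q^{2s}x\mu-q^{-2s}u,\qquad x-\nu x\mu=-v-q^{-4s}\nu u.\end{equation}
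Note that the powers of $q$ have cancelled on the left of the second equation. For $t=1$ we have $\|\nu\|\,\|\mu\|<1$ by Proposition~\ref{frame}, so there is a unique solution $x\in\CP^0_{-2s}$, given by the Neumann series. This proves (i).

For a Levi-Civita connection the off-diagonal $\alpha_{ij}$ vanish and the structure equations are
\begin{equation}\label{cartan} \gamma\wedge\phi=hD\phi,\qquad \psi\wedge\gamma=D(\psi h).\end{equation}
Here $u=hD_s\mu$. Also $\psi h=h\eta^{-s}+q^{-4s}\nu h\eta^s$ gives $v=D_sh-q^{-2s}D_{-s}(\nu h)$. The second equation of (\ref{stein}) becomes, for any $t$,
\begin{equation}\label{K} x-\nu x\mu=K_s(h),\end{equation}
which yields the formula in (ii). If $G$ is constant and diagonal then $m_\pm=0$ and $h_\pm$ are constant, so $\alpha_\pm=0$.

Now let $g$ be real and let $\nabla$ commute with $\star$. Using (\ref{strong}) as before,
\[ (\nabla^\dagger\tens\id+\id\tens\nabla)g=\sum_s\phi^{s*}\tens(\alpha_{ss}^*h_s+\extd h_s+h_s\alpha_{ss})\tens\phi^s.\]
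So metric compatibility means $\gamma=\gamma'$ for each $s$, where $\gamma'=-\gamma^*-\extd h$. Since $\psi=\phi^*$ and $h=h^*$,
\[ (\gamma\wedge\phi-hD\phi)^*=\psi\wedge\gamma'-D(\psi h).\]
The involution $\gamma\mapsto\gamma'$ therefore exchanges the two equations (\ref{cartan}), and so it fixes their unique common solution. Conversely, a fixed point that solves the first equation solves the second. This proves (iii).
\end{proof}

The case $g=g_0$ recovers \cite[Theorem~5.1]{Ma:sph}. Part (i) also classifies all the generalised Levi-Civita connections of any metric: they are freely parametrised by $[\nabla,\star]$. The proofs of Proposition~\ref{frame} and Theorem~\ref{LC} apply unchanged at $q=1$, with $\CP_n^k$ the $C^k$ sections of the classical monopole bundles. There the usual Levi-Civita connection of a Riemannian metric satisfies our three conditions, so it is the connection given by (ii).

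We next show that the choice of lift was forced.

\begin{theorem}\label{lift} Let $t\ne1$ and $\tau=\min(t,t^{-1})$. The conclusions of Theorem~\ref{LC} hold for real metrics with $\|m\|^2<\tau$. For every number in $(\tau,1)$ there is a smooth, real, $q$-symmetric metric with that value of $\|m\|^2$ which has no Levi-Civita connection.
\end{theorem}
\begin{proof} The first statement follows from the preceding proof, since $\|\nu_s\|\,\|\mu_s\|=t^s\|m\|^2$.

For the second, choose $s$ with $t^{-s}=\tau$. Let $(u,u')=(|1\>,|0\>)$ if $s=+$ and $(u,u')=(|0\>,|1\>)$ if $s=-$, so that $\<u',W_su\>$ is real and nonzero. Put $v=u+\imath\lambda u'$ with $\lambda>0$, and take
\[ \mu_s=|u\>\<v|,\qquad \mu_{-s}=\tau\mu_s^*,\qquad \nu_{\pm s}=\mu_{\pm s}^*.\]
Then $\|m\|^2=\tau(1+\lambda^2)$, and we choose $\lambda$ to give the required value. Since $\mu_su=u$, equation (\ref{K}) has no solution unless
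\[ \ell(h_s):=\<u,K_s(h_s)u\>=0.\]
If $h=h^*$ and $hu=u$, then (\ref{inner}), $\<u,W_\pm u\>=0$ and $W_{-s}=-q^{2s}W_s^*$ give
\begin{equation}\label{obs} \ell(h)=q^{-6s}\<u,W_{-s}v\>+q^{-4s}\<v,W_su\>=-2\imath\lambda q^{-4s}\<u',W_su\>\ne0.\end{equation}

It remains to arrange $q$-symmetry. With $h=h_s$, $h'=h_{-s}$ and $\beta=q^{2s}\tau^2$, condition (\ref{sym}) reads
\[ q^{2s}h-\<u,hu\>|v\>\<v|=h'-\beta\<v,h'v\>|u\>\<u|.\]
Let $V$ be the real vector space of smooth self-adjoint solutions $(h,h')$, and let $p_u,p_v$ be the orthogonal projections onto $\C u,\C v$. For real $T$ put
\[ h_T=p_u+T(1-p_u),\qquad Z_T=q^{2s}h_T-|v\>\<v|.\]
One value of $T$ makes $\<v,Z_Tv\>=0$, and then $(h_T,Z_T)\in V$. By (\ref{obs}), $\ell(h)$ does not vanish identically on $V$.

Next, $V$ contains a pair with $h,h'>0$. If $\beta<1$ we take
\[ h=h_T,\qquad h'=Z_T+{\beta\over1-\beta}\<v,Z_Tv\>p_u.\]
As $T\to\infty$, $h'/T$ tends to a combination of $p_u$ and $1-p_u$ with positive coefficients, so large $T$ will do. If $\beta\ge1$ then $q^{2s}>1$, and we take
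\[ h'=p_v+T(1-p_v),\quad Z'=h'-\beta\|v\|^2p_u,\quad q^{2s}h=Z'+{\<u,Z'u\>\over q^{2s}-1}|v\>\<v|.\]
Now $h/T$ tends to a combination of $p_v$ and $1-p_v$ with positive coefficients. In either case a small perturbation within $V$ gives a positive pair with $\ell(h)\ne0$. Proposition~\ref{frame} turns it into the required metric.
\end{proof}

\section{Smoothness and the classical point}

From now on $t=1$. We say that $\nabla$ is of class $C^k$ if the coefficients of $\nabla-\nabla_0$ are. For the Levi-Civita connection of a smooth metric this means that $x_\pm$ in Theorem~\ref{LC} are of class $C^k$. The difficulty is that, by the twisted Leibniz rule, each derivative of the $l$-th term in the series for $x_-$ can cost a factor $q^{-4l}$.

We measure behaviour at the classical point by the Hilbert spaces $H_\sigma=b^\sigma\ell^2$, for real $\sigma$, with norm $\|b^{-\sigma}v\|$. They decrease as $\sigma$ increases, and $H_{-\sigma}$ is dual to $H_\sigma$.

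\begin{lemma}\label{weights} Let $f\in\CP^k_n$.

(a) $f-\eps(f)U^n$ is compact on $H_\sigma$ for $|\sigma|\le k$.

(b) If $f$ is smooth then $f-\eps(f)U^n$ is bounded $H_\sigma\to H_{\sigma+1}$ for all $\sigma$.

(c) If $\eps(D_wf)=0$ whenever $0\le|w|\le k$, then $f$ is compact $H_{-k/2}\to H_{k/2}$.
\end{lemma}
\begin{proof} By the three lines theorem, the set of $\sigma$ for which a matrix $b^{-\sigma}Yb^\sigma$ is bounded is an interval. The same holds for compactness, on approximating $Y$ by its finite corners.

From (\ref{inner}) we have
\[ q^nb^{-1}fb=(da)^{-1}d\left(fa-(q\rho)^{-1}(D_-f)b\right).\]
Hence $f\mapsto b^{-1}fb$ maps $\CP^k_n$ to $\CP^{k-1}_n$ and preserves the condition $\eps(f)=0$. By taking adjoints, so does $f\mapsto bfb^{-1}$. Iteration and interpolation give (a).

We claim that if $\eps(f)=0$, $j\ge0$ and both $(D_\pm f)b^{-j}$ are bounded (respectively compact), then so is $fb^{-j-1}$. Put $L=d(da)^{-1}d$ and $L'=a^2(da)^{-1}$, so that
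\[ L|i+2\>={\kappa_i\over\kappa_{i+1}}|i\>,\qquad L'|i\>={\kappa_{i+1}\over\kappa_i}|i+2\>.\]
Thus $\|L\|\le1$, $L^N\to0$ strongly and $\|L'^N\|\le\kappa_0^{-1}$. By (\ref{inner}),
\[ D_+f+q^{-1}LD_-f=\rho(Lfa-fd)b^{-1}.\]
Multiplying on the right by $ba(da)^{-1}$ gives $f=LfL'+Yb^{j+1}$ with $Y$ bounded (respectively compact). As $f$ is compact, $L^NfL'^N\to0$ in norm. Iterating, we obtain
\[ f=\Big(\sum_{l\ge0}q^{2l(j+1)}L^lYL'^l\Big)b^{j+1},\]
and the claim follows.

For (b), apply the claim with $j=0$ to $b^{-i}(f-\eps(f)U^n)b^i$ for all integers $i$, and interpolate. For (c), the claim and induction on $k$ show that $fb^{-k}$ is compact. The same holds for $f^*$, so $b^{-k}f$ is compact, and hence so is $b^{-k/2}fb^{-k/2}$.
\end{proof}

\begin{theorem}\label{reg} Let $m$ be smooth of degree $4$ with $\|m\|<1$, let $r(m)$ be its spectral radius on $\ell^2$, and let $k\ge1$. The Levi-Civita connections of all smooth real metrics with Beltrami coefficient $m$ are of class $C^k$ if and only if
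\[ r(m)\,|\eps(m)|<q^{4k}.\]
In particular, they are all smooth if and only if $m$ vanishes at the classical point.
\end{theorem}
\begin{proof} Write $r=r(m)$ and $\delta=|\eps(m)|$. As $\delta$ is the essential spectral radius, $\delta\le r<1$. The last assertion therefore follows from the first.

{\em Sufficiency.} Let $r\delta<q^{4k}$. Fix $s$ and let $Tx=\nu x\mu$, where $\{\mu,\nu\}=\{m,m^*\}$. We show by induction on $j\le k$ that $T$ has spectral radius less than 1 on $\CP^j_{-2s}$, using an inequality of Lasota-Yorke type \cite{LY}. The series for $x_s$ then converges in class $C^k$.

The case $j=0$ is clear. For a word $w$ of length $j\ge1$, the Leibniz rule gives
\[ \|D_w(T^Nx)-q^{4sNj}\nu^N(D_wx)\mu^N\|\le C_N\|x\|_{j-1}.\]
Let $p$ project onto a finite initial set of basis vectors, and split $y=D_wx$ as
\[ y=(1-p)y+py(1-p)+pyp.\]
We have $\|pyp\|\le C_p\|x\|_0$, while $\|\nu^N(1-p)\|$ and $\|(1-p)\mu^N\|$ tend to $\delta^N$ as $p$ increases to 1. By hypothesis we can choose $N$ with $2q^{-4Nk}\delta^N\|m^N\|<1/2$. Taking $p$ large, we get
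\[ \|T^Nx\|_j\le{\textstyle{1\over2}}\|x\|_j+C\|x\|_{j-1}.\]
The norms of the powers of $T^N$ decay exponentially in class $C^{j-1}$, so by this inequality they do so in class $C^j$.

{\em Necessity.} Let $r\delta\ge q^{4k}$, and suppose that all the connections are of class $C^k$. For smooth $h$ let $x(h)$ be the continuous solution of
\begin{equation}\label{minus} x-mxm^*=K_-(h).\end{equation}
It is linear in $h$, and every smooth $h>0$ occurs as $h_-$. Hence $x(h)\in\CP^k_2$ for every finite matrix $h$. We test (\ref{minus}) against growing eigenvectors of $m^*$.

{\em Step 1: the eigenvectors.} By Lemma~\ref{weights}(a), $m^*$ on $H_\sigma$ is unitarily equivalent to a compact perturbation of $\delta q^{4\sigma}U^{*4}$ on $\ell^2$. So $m^*-z$ is Fredholm of index 4 for $|z|<\delta q^{4\sigma}$ and of index 0 for $|z|>\delta q^{4\sigma}$.

Fix $z$ with $1\le|z|\le\delta^{-1}$ and define $\sigma_0<0$ by $\delta q^{4\sigma_0}=|z|$. For $\sigma\le0$ the range of $m^*-z$ contains the dense subspace $\ell^2$. Hence $m^*-z$ is invertible on $H_\sigma$ for $\sigma_0<\sigma\le0$, and is onto with nonzero kernel on $H_{\sigma_0-1/2}$. On the latter space take a right inverse $R$ and a nonzero vector $v$ in the kernel. For $\tau<1$ near 1, the vectors $v_\tau=(1-(\tau-1)zR)^{-1}v$ satisfy $m^*v_\tau=\tau zv_\tau$, and they tend to $v$ in $H_{\sigma_0-1/2}$ as $\tau\to1$. By Lemma~\ref{weights}(b), their components obey
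\[ |(v_\tau)_{j+4}|\le\tau q^{4\sigma_0}|(v_\tau)_j|+Cq^{(\sigma_0+1/2)j}\]
uniformly in $\tau$. Summing this recursion gives $|(v_\tau)_j|\le C'\tau^{j/4}q^{\sigma_0j}$. Consequently
\begin{equation}\label{weak} (1-\tau)^{1/2}v_\tau\ \hbox{ is bounded in $H_{\sigma_0}$ and tends weakly to $0$ as $\tau\to1$.}\end{equation}

{\em Step 2: if $B=q^2W_+-q^4m^*W_-$, then $v$ and $Bv$ are linearly independent.} By (\ref{inner}),
\[ Bv=(q^2W_+-zW_-)v+q^4(D_-m^*)v.\]
If $Bv\in\C v$, it follows that $(q^2W_+-zW_-)v\in H_{\sigma_0-1/2}$. By (\ref{W}), the $j$-th component of this vector is $\rho q^{1-j}(\kappa_jv_{j+1}+qz\kappa_{j-1}v_{j-1})$ for $j\ge1$. Hence
\[ |v_{j+1}|\le q|z|\,|v_{j-1}|+Cq^{(\sigma_0+1/2)j}.\]
But $q|z|<q^{2\sigma_0}$, because $q^2|z|\delta<1$. So $v\in H_\sigma$ for some $\sigma\in(\sigma_0,0]$, where $m^*-z$ is injective. This contradicts $v\ne0$.

{\em Step 3: the obstruction.} Expanding $K_-$ by (\ref{inner}) and using $W_-^*=-q^2W_+$, we find
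\[ K_-(h)=B^*h-mhB+(hW_--mhW_-m^*).\]
For finite $h$ this is bounded between any two of the spaces $H_\sigma$. Let $u\ne0$ lie in one of them, with $m^*u=\lambda u$ and $\bar\lambda z=1$. The bracket then contributes nothing to
\[ \ell_{u,v}(h):=\<u,K_-(h)v\>=\sum_{i,j}h_{ij}\left(\overline{(Bu)_i}\,v_j-\bar\lambda\,\bar u_i(Bv)_j\right).\]
The coefficient matrix of this functional has rank at most 2. By Step~2 the span of its columns contains $\bar u$. In particular $\ell_{u,v}\ne0$.

{\em Step 4: the case $r>\delta$.} Take $\lambda$ in the spectrum of $m^*$ on $\ell^2$ with $|\lambda|=r$. The operator $m^*-\lambda$ has index 0 on both $H_k$ and $\ell^2$. If it were injective on $H_k$, it would be onto there, so it would have dense range on $\ell^2$ and be invertible on $\ell^2$. Hence there is an eigenvector $u\in H_k$. Take $z=1/\bar\lambda$, for which $r\delta\ge q^{4k}$ means $\sigma_0\ge-k$. For finite $h$ the operator $x(h)$ is bounded on $H_{-k}$ by Lemma~\ref{weights}(a), and (\ref{minus}) gives
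\[ \<u,K_-(h)v_\tau\>=(1-\tau)\<u,x(h)v_\tau\>.\]
The right side tends to 0 by (\ref{weak}). Thus $\ell_{u,v}=0$, contrary to Step~3.

{\em Step 5: the case $r=\delta$.} Take any $z$ with $|z|=1$, so that $\sigma_0\ge-k/2$, and take $u=v$. The finite matrices $h$ with $\eps(D_wx(h))=0$ for all $|w|\le k$ form a subspace $E$ of finite codimension, independent of $z$. For $h\in E$, Lemma~\ref{weights}(c) and (\ref{weak}) give
\[ \<v_\tau,K_-(h)v_\tau\>=(1-\tau^2)\<v_\tau,x(h)v_\tau\>\to0.\]
So every $\ell_{v,v}$ vanishes on $E$, and these functionals span a finite-dimensional space as $z$ runs over the unit circle. Their coefficient matrices have finite rank, so all their columns together span a finite-dimensional space. By Step~3 this contains $\bar v$ for every $z$. That is impossible, since eigenvectors with distinct eigenvalues are linearly independent.
\end{proof}

The loss of smoothness occurs among $q$-symmetric metrics arbitrarily close to the round one. Take $m=\lambda U^4$ with $0<\lambda<q$, and $k$ with $q^{2k}\le\lambda$. The proof supplies a self-adjoint finite matrix $h$ for which $x(h)$ is not of class $C^k$. For small real $\tau$ put
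\[ h_-=1+\tau h,\qquad h_+=\sum_{l\ge0}q^{-2l-2}m^{*l}(h_--q^2mh_-m^*)m^l.\]
Each is $>0$ and is a scalar plus a finite matrix, and together they solve (\ref{sym}). For all but at most one such $\tau$ the connection is not of class $C^k$. Taking $\lambda$ and then $\tau$ small brings the metric as close as we like to $q^{-2}g_0$ in any of the norms $\|\ \|_j$. Taking $\lambda=q^2$ shows that the continuity in Theorem~\ref{LC} cannot be improved to class $C^1$, even for smooth, real, $q$-symmetric metrics.

\appendix
\section{A determinant Gauss-Bonnet formula}

The Haar integral of the curvature of the $q$-monopole gives a $q$-integer \cite{LRZ}. The Haar state is not a trace, so for a general connection this integral need not be gauge invariant. We use a determinant instead.

Let $g$ be real of class $C^1$, fix $s$, and put $n=-2s$ and $\theta=h_s^{1/2}\phi^s$. Write the Levi-Civita connection as $\nabla(f\theta)=(Df+f\beta)\tens\theta$ for $f\in\CP_n$. Metric compatibility says that $\beta^*=-\beta$, so $\beta=\eta^+\xi^*-\xi\eta^-$ with $\xi\in\CP_2^0$. Let $X=W_-+\xi$. Both $X$ and $X^*$ are closed operators with domain $H_1$.

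By (\ref{inner}), $D$ is the graded commutator with $\Theta=W_-\eta^--\eta^+W_-^*$. From (\ref{eta}),
\[ \Theta\wedge\Theta=-q^2\rho^2(1-q^2)\vol_+,\qquad (\Theta-\beta)\wedge(\Theta-\beta)=(q^{-2}XX^*-X^*X)\vol_+.\]
When the data are differentiable enough, the curvature is therefore
\[ (\extd\tens\id-\id\wedge\nabla)\nabla(f\theta)=\left(D^2f+f(\extd\beta-\beta\wedge\beta)\right)\tens\theta=fF\vol_+\tens\theta,\]
where
\[ F=X^*X+\zeta-A,\qquad A=q^{-2}(XX^*+\zeta),\qquad \zeta=q^{2n+4}\rho^2.\]
In general we take this as the definition of $F$, as a quadratic form on $H_1$. A unitary change of $\theta$ conjugates $X$, $A$ and $F$ simultaneously.

\begin{propos} For every real metric of class $C^1$, the operator $A^{-1/2}FA^{-1/2}$ is of trace class and
\[ \det\left(1+A^{-1/2}FA^{-1/2}\right)=q^{4s}.\]
In particular, no such metric is flat.
\end{propos}
\begin{proof} We have $Xb=-q\rho a+\xi b$ and $X^*b=-q^2\rho d+\xi^*b$, and $b$ is of trace class. Hence the forms
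\[ M=(q\rho)^{-2}bAb,\qquad M'=(q\rho)^{-2}b(X^*X+\zeta)b\]
are operators that differ from 1 by trace class. They are injective, hence invertible. Then $A^{1/2}b$ is bounded and invertible, and $1+A^{-1/2}FA^{-1/2}$ is similar to $M^{-1}M'$. We must therefore compute $\det M'/\det M$.

If $p$ runs through finite initial projections then $p\xi pb\to\xi b$ and $p\xi^*pb\to\xi^*b$ in trace norm. So we may assume that $\xi$ is supported on the span $V_N$ of the first $N$ basis vectors. Then $X$ is the direct sum of a map $X_N:V_N\to V_{N+1}$ and the map $W_-:V_N^\perp\to V_{N+1}^\perp$. Since
\[ \det(X_NX_N^*+\zeta)=\zeta\det(X_N^*X_N+\zeta),\]
the ratio does not depend on $\xi$. For $\xi=0$, $A$ is diagonal with entries $A_j=q^2\rho^2(q^{-2j}-1+q^{2n})$, and $X^*X+\zeta$ is diagonal with entries $q^2A_{j+1}$. The ratio telescopes to $\lim_Nq^{2N}A_N/A_0=q^{-2n}=q^{4s}$.
\end{proof}

To see formally why this is a Gauss-Bonnet formula, replace $A^{-1}$ by its leading part $(1-q^2)^2b^2$ for $q$ near 1. The Haar state is $\int f=(1-q^2){\rm Tr}(b^2f)$, so the logarithm of the identity reads $\int F=n=\mp2$ to first order in $1-q^2$.

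\end{document}
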